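\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,stmaryrd}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\Dbl}{\mathsf{Dbl}}
\newcommand{\Seg}{\mathsf{Seg}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\HH}{\mathbb H}
\newcommand{\VV}{\mathbb V}
\newcommand{\PP}{\mathsf P}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\ldb}{\llbracket}
\newcommand{\rdb}{\rrbracket}

\begin{document}

\title{The Gray monoidal product of double $\infty$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a biclosed monoidal structure on the $\infty$-category of double Segal spaces, whose internal homs consist of double functors, lax horizontal and lax vertical transformations, and modifications. Two properties characterize it: it is Gray's product within each direction, and it is the Cartesian product between the two directions. It descends to complete double Segal spaces and to strict double categories, and it contains the Gray product of $(\infty,2)$-categories. We also prove that dimension two is the limit. For $n\geq 3$, no such product exists on $n$-fold categories, whether strict or weak.
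\end{abstract}

\maketitle

\section*{Introduction}

Besides the Cartesian product, 2-categories have the two monoidal products of Gray \cite{Gray74}. The internal homs of one contain the pseudonatural transformations, and those of the other contain the lax ones. On passing to $(\infty,2)$-categories, the pseudo product merges with the Cartesian one. The lax product does not, and its construction took considerable effort \cite{Verity,GHL,Maehara,CM}. It is now available for $(\infty,n)$-categories in every dimension \cite{Campion,KN}.

For double categories, the analogue of the pseudo product is due to B\"ohm \cite{Bohm}. Its homotopical behaviour is studied in \cite{MSV}, and a variant with non-invertible interchangers appears in \cite{Morehouse}. These works concern strict double categories, and \cite[Section 3]{Bohm} points out that the definitions are not dictated by a general principle. The double categories met in higher algebra, such as those of spans \cite{Haugseng}, are not strict; they are double Segal spaces. We know of no earlier Gray product for these, or for $n$-fold categories with $n\geq 3$. Here we construct the former and show that the latter does not exist.

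Write $\Dbl$ for the $\infty$-category of double Segal spaces. A 2-category $Z$, or more generally a 2-fold Segal space, can be placed in $\Dbl$ horizontally, as $\HH Z$, or vertically, as $\VV Z$. Let $\cG$ be the monoidal category of the lax Gray products $[p_1]\otimes\dots\otimes[p_k]$ of finite chains, with all 2-functors as morphisms. Recall that a monoidal product whose unit is terminal has projections $X\otimes Y\to X\times Y$.

\begin{maintheorem}\label{thm:A}
There is a biclosed monoidal structure $\otimes$ on $\Dbl$, unique up to equivalence, with the following properties.
\begin{itemize}
\item[(a)] The functors $\HH,\VV:\cG\to\Dbl$ are strong monoidal. In particular, the unit is terminal.
\item[(b)] For all 2-fold Segal spaces $Z$ and $W$, the projections
$$
\HH Z\otimes\VV W\longrightarrow \HH Z\times\VV W\longleftarrow \VV W\otimes\HH Z
$$
are equivalences.
\end{itemize}
\end{maintheorem}

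Property (b) says in particular that a horizontal and a vertical arrow multiply to a square. In higher dimensions, this requirement is already incompatible with Gray's product. Let $D_i$ be the $i$-dimensional globe, and let $h=D_1$ and $v$ be the free arrows in the first and the second direction.

\begin{maintheorem}\label{thm:B}
Let $n\geq 3$. Neither the $n$-tuple Segal spaces, nor the complete ones, nor the strict $n$-fold categories, carry a biclosed monoidal structure with terminal unit and the following properties.
\begin{itemize}
\item[(a)] For $i+j\leq 3$, the product $D_i\otimes D_j$ is the lax Gray product of strict 3-categories, naturally in the globes and compatibly with the unit constraints.
\item[(b)] The projections $h\otimes v\to h\times v\leftarrow v\otimes h$ are equivalences.
\end{itemize}
\end{maintheorem}

We obtain $\otimes$ from a small category of strict double categories by Day's reflection theorem \cite{Day}. This is the method used by Campion and Maehara \cite{CM} for $(\infty,2)$-categories. Products of chains serve as test objects in \cite{KN} as well, and the double categories $\HH Z\times\VV W$ play a central role in \cite{LR}. The main task is to show that multiplication by a horizontal arrow extends to a left adjoint. We do this in Section \ref{sec:existence}, by means of a closed formula for the lax cylinder. No earlier construction of a Gray product of $\infty$-categories is used. Theorem \ref{thm:A} is deduced in Section \ref{sec:coherence}. Section \ref{sec:examples} relates $\otimes$ to known structures, as follows.
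\begin{itemize}
\item It descends to strict double categories, where its internal homs are the lax versions of those in \cite{Bohm}.
\item It descends to complete double Segal spaces, where it restricts to the Gray product of $(\infty,2)$-categories.
\item In the complete setting, inverting its interchangers gives the Cartesian product.
\item The double category of monads of \cite{FGK} is one of its internal homs.
\end{itemize}
Theorem \ref{thm:B} is proved in Section \ref{sec:obstruction}. An obstruction of a different nature, for Gray-categories, was found by Bourke and Gurski \cite{BG}.

\section{Existence}
\label{sec:existence}

In this section we define $\otimes$ on a small category $\cA$ of strict double categories. We then extend multiplication by a horizontal arrow from $\cA$ to a colimit preserving endofunctor of $\Dbl$.

\subsection{The $\infty$-category of double Segal spaces}
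\label{sec:Dbl}

We identify categories with their nerves, and regard simplicial sets as levelwise discrete simplicial spaces. A \emph{Segal space} is a simplicial space which is local for the spine inclusions $\Sp[m]\to[m]$. Completeness is not imposed before Section \ref{sec:examples}. The maps inverted by the localization onto Segal spaces are the \emph{Segal equivalences}. We use three standard facts.
\begin{itemize}
\item[(S1)] The product of a Segal equivalence with any simplicial space is a Segal equivalence \cite[Theorem 7.1]{Rezk}.
\item[(S2)] Inner anodyne maps of simplicial sets are Segal equivalences \cite[Section 3]{JT}.
\item[(S3)] The inclusion of a directed graph into its free category is inner anodyne \cite[Chapter 1]{Kerodon}.
\end{itemize}

A bisimplicial space $X$ is a \emph{double Segal space} if all its rows $X_{\bullet,s}$ and columns $X_{r,\bullet}$ are Segal spaces. The spaces $X_{0,0}$, $X_{1,0}$, $X_{0,1}$ and $X_{1,1}$ consist of the 0-cells, horizontal 1-cells, vertical 1-cells and 2-cells. Strict double categories are the levelwise discrete double Segal spaces.

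For a simplicial space $A$ put $(\HH A)_{r,s}=A_r$ and $(\VV A)_{r,s}=A_s$. The representable bisimplicial spaces are the $\HH[m]\times\VV[k]$, and $\Dbl$ is the localization at the maps
\begin{equation}\label{eq:spines}
\HH\Sp[m]\times\VV[k]\longrightarrow\HH[m]\times\VV[k]\longleftarrow\HH[m]\times\VV\Sp[k].
\end{equation}
The maps which it inverts are again called Segal equivalences. A mapping space of bisimplicial spaces is a limit of mapping spaces between their rows. Hence a map which is a Segal equivalence on every row is a Segal equivalence, and the same holds for columns. By (S1), Segal equivalences are therefore stable under products, and $\Dbl$ is Cartesian closed.

A \emph{2-fold Segal space} is a double Segal space $Z$ whose column $Z_{0,\bullet}$ is constant. These form a full subcategory $\Seg_2$. We write $\HH Z$ for $Z$ seen in $\Dbl$, and $\VV Z$ for its transpose. A 2-category is included by
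$$
(\HH Z)_{r,\bullet}=\coprod_{z_0,\dots,z_r}Z(z_0,z_1)\times\dots\times Z(z_{r-1},z_r).
$$
The functor $X\mapsto X_{0,\bullet}$ from $\Dbl$ to Segal spaces has the right adjoint $Y\mapsto(Y_s^{r+1})_{r,s}$. It follows that $\Seg_2$ is closed under colimits in $\Dbl$. The globes $D_0$, $D_1$, $D_2$ corepresent $Z_{0,0}$, $Z_{1,0}$, $Z_{1,1}$ on $\Seg_2$. So they detect equivalences, and hence generate $\Seg_2$ under colimits.

\subsection{The monoidal category $\cA$}
\label{sec:A}

Let $Z=[p_1]\otimes\dots\otimes[p_k]$ be an object of $\cG$. Gray's coherence theorem \cite{Gray76}, with the usual description of the weak order by inversions \cite[Section 3.1]{BB}, gives the following.

The \underline{0-cells} of $Z$ are the elements of the poset $[p_1]\times\dots\times[p_k]$.

The \underline{1-cells} $x\to y$ are the monotone lattice paths. We view a path as a linear ordering of the set of unit steps leading from $x$ to $y$, in which the steps of each factor come in their natural order. An \emph{inversion} is a pair of steps from different factors, of which the one from the later factor comes first.

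There is at most one \underline{2-cell} $\gamma\to\gamma'$. It exists if and only if every inversion of $\gamma$ is an inversion of $\gamma'$, and then we write $\gamma\leq\gamma'$. This fixes our orientation convention.

Let $\cA\subset\Dbl$ be the full subcategory of the double categories $\HH Z\times\VV W$ with $Z,W\in\cG$. It contains the representables, so it is dense. In each of its objects, a 2-cell is determined by its boundary. We put
\begin{equation}\label{eq:product}
(\HH Z\times\VV W)\otimes(\HH Z'\times\VV W')=\HH(Z\otimes Z')\times\VV(W\otimes W').
\end{equation}

To make this functorial, we describe the morphisms of $\cA$. A double functor $\HH Z\times\VV W\to\HH Y$, with $Y\in\cG$, is the same as a family of 2-functors $F_w:Z\to Y$ indexed by the 0-cells of $W$, which agree on 0-cells and satisfy
$$
F_w(\gamma)\leq F_{w'}(\gamma)\qquad\text{for all 1-cells $\gamma$ and all $w\leq w'$.}
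$$
Symmetrically, a double functor into $\VV Y$ is a family of 2-functors $F^z:W\to Y$. Thus a morphism $F$ of $\cA$ is a pair of such families. Composition is given by $(F'F)_w=F'_{F(w)}F_w$ and the symmetric formula, where $F(w)$ is the common value of the $F^z(w)$.

Define $F\otimes G$ by the families $F_w\otimes G_{w'}$ and $F^z\otimes G^{z'}$. They satisfy the required inequalities, because every 1-cell of $Z\otimes Z'$ is a composite of 1-cells coming from the two factors. Functoriality and the monoidal constraints are inherited from $\cG$. So $\cA$ is a monoidal category with terminal unit.

The \emph{slices} of $a\otimes b$ are the copies $a\otimes\{y\}$ and $\{x\}\otimes b$ of the factors, for 0-cells $x$ of $a$ and $y$ of $b$. Their 1-cells generate all 1-cells. Therefore
\begin{equation}\label{eq:slices}
\text{a morphism of $\cA$ out of $a\otimes b$ is determined by its restrictions to the slices.}
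\end{equation}

Two automorphisms of $\Dbl$ will reduce the number of cases to check. Transposition preserves \eqref{eq:product} and exchanges $\HH[1]$ with $\VV[1]$. Reversal of the vertical direction takes $\HH Z\times\VV W$ to $\HH Z^{\mathrm{co}}\times\VV W^{\mathrm{op}}$. Both $(-)^{\mathrm{co}}$ and $(-)^{\mathrm{op}}$ reverse the order of the factors in Gray's product, so this automorphism reverses the order of the factors in \eqref{eq:product}. Consequently the four endofunctors $\HH[1]\otimes-$, $-\otimes\HH[1]$, $\VV[1]\otimes-$ and $-\otimes\VV[1]$ of $\cA$ are conjugate to each other.

\subsection{The cylinder functor $\PP$}
\label{sec:P}

For a monotone map $i:[r]\to[1]$ and $s\geq 0$, define an ordinal
$$
T(i,s)=\begin{cases}[r]&\text{if $i$ is constant,}\\ i^{-1}(0)+[s]+i^{-1}(1)&\text{otherwise,}\end{cases}
$$
where $+$ is the ordinal sum. This is a functor $\Delta_{/[1]}\times\Delta\to\Delta$. For a bisimplicial space $X$ put
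\begin{equation}\label{eq:P}
(\PP X)_{r,s}=\coprod_{i:[r]\to[1]}X_{T(i,s),\,s}.
\end{equation}
The functor $\PP$ preserves colimits. The inclusions $[r]\subseteq T(i,s)$ give a natural projection $\PP X\to X$. For every simplicial space $A$ we have
\begin{equation}\label{eq:PV}
\PP(X\times\VV A)\simeq\PP X\times\VV A.
\end{equation}

Consider the 2-category $[1]\otimes[m]$. Its hom poset from $(0,j)$ to $(1,j')$ is the interval $[j,j']$, whose elements record where the step of the first factor is taken. All other hom posets have at most one element. So an $(r,s)$-cell of $\HH([1]\otimes[m])$ consists of 0-cells $(i_0,j_0)\leq\dots\leq(i_r,j_r)$ together with, if $i$ jumps between $t-1$ and $t$, a chain
$$
j_{t-1}\leq c_0\leq\dots\leq c_s\leq j_t.
$$
This is precisely a map $i$ together with a monotone map $T(i,s)\to[m]$. Hence
$$
\PP(\HH[m]\times\VV[k])=\HH([1]\otimes[m])\times\VV[k]=\HH[1]\otimes(\HH[m]\times\VV[k]),
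$$
naturally in $[m]$ and $[k]$. Writing an object $b$ of $\cA$ as the colimit of its cells, we obtain a map
\begin{equation}\label{eq:chi}
\chi_b:\PP b\longrightarrow\HH[1]\otimes b
\end{equation}
of bisimplicial sets, natural in $b\in\cA$. Our aim is to show that $\PP$ descends to $\Dbl$ and that $\chi_b$ is a Segal equivalence.

\subsection{Compatibility of $\PP$ with the Segal conditions}

\begin{proposition}\label{prop:descends}
The functor $\PP$ preserves Segal equivalences.
\end{proposition}

\begin{proof}
It suffices to treat the maps \eqref{eq:spines}. By \eqref{eq:PV} and stability under products, only $\PP\HH\Sp[m]\to\PP\HH[m]$ needs attention. It factors through the bisimplicial subset $Y\subseteq\PP\HH[m]$ of those cells whose chain $c_0\leq\dots\leq c_s$, if present, satisfies $c_s-c_0\leq 1$.

On every column, $Y\to\PP\HH[m]$ is a coproduct of identities and spine inclusions. So it is a Segal equivalence.

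Now fix $s$. The $s$th row of $\HH([1]\otimes[1])$ is the free category on a square graph with $s$ diagonals, one for each non-constant map $[s]\to[1]$. Let $\Gamma$ be the graph formed by $m$ such squares placed side by side. The $s$th row of $\PP\HH\Sp[m]$ is the union of the nerves of the $m$ free categories, while the $s$th row of $Y$ is the free category on $\Gamma$. By (S3), the inclusions of $\Gamma$ into both rows are inner anodyne. Hence $\PP\HH\Sp[m]\to Y$ is a Segal equivalence on every row.
\end{proof}

\subsection{The cylinder on $\HH Z$}
\label{sec:horizontal}

Fix $Z\in\cG$ and 0-cells $x\leq y$ of $Z$. Let $Q$ be the hom poset of $[1]\otimes Z$ from $(0,x)$ to $(1,y)$. Its elements are the pairs $(\gamma,c)$ of a path $\gamma:x\to y$ and a vertex $c$ on $\gamma$, at which the additional step is taken. The inversions involving this step correspond to the steps between $x$ and $c$. So
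$$
(\gamma,c)\leq(\gamma',c')\quad\text{if and only if}\quad\gamma\leq\gamma'\text{ and }c\leq c'.
$$
Let $K$ be the simplicial subset of the nerve of $Q$ consisting of the chains $(\gamma_0,c_0)\leq\dots\leq(\gamma_s,c_s)$ in which every $\gamma_l$ passes through every $c_{l'}$.

We need a way to straighten paths. A chain $C$ of vertices between $x$ and $y$ divides the set of steps into consecutive blocks. For a path $\gamma$, let $\gamma^C$ be the path which runs through the blocks one after another, and orders each block as $\gamma$ does. It passes through all of $C$. The following properties hold.
\begin{itemize}
\item[(P1)] If $\gamma'$ passes through all of $C$ and is comparable with $\gamma$, then $\gamma^C$ lies between $\gamma$ and $\gamma'$. Indeed, $\gamma^C$ orders two steps as $\gamma$ does if they are in one block, and as $\gamma'$ does otherwise.
\item[(P2)] Suppose that $\gamma$ passes through a vertex $c$ which is $\leq$ all elements of $C$, or $\geq$ all of them. Then $\gamma^{C\cup\{c\}}=\gamma^C$. Indeed, the steps before $c$ form an initial segment of $\gamma$ within the first block, or else the steps after $c$ form a final segment within the last block.
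\item[(P3)] If $\gamma\leq\delta\leq\gamma'$ and both $\gamma$ and $\gamma'$ pass through $c$, then so does $\delta$. Indeed, whenever $\gamma$ and $\gamma'$ order two steps in the same way, so does $\delta$.
\end{itemize}

The next proof pairs off the missing simplices, a standard technique for which see \cite{Moss}.

\begin{lemma}\label{lem:anodyne}
The inclusion of $K$ into the nerve of $Q$ is inner anodyne.
\end{lemma}

\begin{proof}
The non-degenerate simplices are the chains $q_0<\dots<q_s$, where $q_l=(\gamma_l,c_l)$. Call $l$ a \emph{forward defect} of such a chain if $\gamma_l$ misses some $c_{l'}$ with $l'>l$. Call it a \emph{backward defect} if $\gamma_l$ misses some $c_{l'}$ with $l'<l$. Deleting an element creates no defects. So the chains without forward defects form a simplicial subset $K'$ containing $K$.

We first show that the inclusion of $K'$ is inner anodyne. Let $\sigma=(q_0<\dots<q_s)$ be a chain outside $K'$, and let $l$ be its last forward defect. Then $l<s$. Put
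$$
C=\{c_{l+1},\dots,c_s\},\qquad q^*=(\gamma_l^C,c_l).
$$
By (P2), $q^*$ is an element of $Q$. The path $\gamma_{l+1}$ passes through all of $C$, whereas $\gamma_l$ does not. So (P1) gives $q_l<q^*\leq q_{l+1}$. Call $\sigma$ \emph{lower} if $q^*<q_{l+1}$, and \emph{upper} if $q^*=q_{l+1}$.

For a lower chain $\sigma$, let $\sigma^+$ be obtained by inserting $q^*$. Its last forward defect is still $l$, and by (P2) its associated element is still $q^*$. So $\sigma^+$ is upper. Conversely, in an upper chain we have $c_{l+1}=c_l$, so the defect at $l$ is caused by a later vertex and $l+1<s$. Deleting $q_{l+1}$ changes neither $l$ nor $q^*$, and yields a lower chain. Thus $\sigma\mapsto\sigma^+$ is a bijection from lower to upper chains, and $\sigma$ is an inner face of $\sigma^+$.

Choose a linear extension of $Q$. Order the lower chains lexicographically by $(s,l,q_{l+1})$, breaking ties arbitrarily. Let $\tau\neq\sigma$ be a codimension one face of $\sigma^+$ which is not in $K'$. It has dimension $s$, and there are two cases.
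\begin{itemize}
\item If $\tau$ is upper, then $\tau=\rho^+$ for a lower chain $\rho$ of dimension $s-1$, and $\rho$ precedes $\sigma$.
\item If $\tau$ is lower, then it precedes $\sigma$. For suppose that it arises by deleting one of $q_0,\dots,q_l$. Then its last forward defect is smaller than $l$. Suppose instead that it arises by deleting an element after $q^*$. Then its last forward defect is either smaller than $l$, or equal to $l$ and followed by $q^*<q_{l+1}$.
\end{itemize}
So we can adjoin the pairs $(\sigma,\sigma^+)$ to $K'$ in this order, each by filling an inner horn.

For the inclusion $K\subseteq K'$ we use the same argument with all orders reversed. For a chain in $K'$ but not in $K$, let $l$ be the first backward defect, and put
$$
C=\{c_0,\dots,c_{l-1}\},\qquad q_*=(\gamma_l^C,c_l).
$$
By (P1) and (P2), $q_{l-1}\leq q_*<q_l$. The only additional point is that inserting $q_*$ must not lead out of $K'$. The paths $\gamma_0,\dots,\gamma_{l-1}$ pass through $c_l$ already. Both $\gamma_{l-1}$ and $\gamma_l$ pass through $c_l,\dots,c_s$, so by (P3) the path $\gamma_l^C$ does too. Hence no forward defect is created.
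\end{proof}

\begin{proposition}\label{prop:horizontal}
For $Z\in\cG$, the map $\chi_{\HH Z}:\PP\HH Z\to\HH([1]\otimes Z)$ is a Segal equivalence.
\end{proposition}

\begin{proof}
We examine the $r$th column. On the summands of \eqref{eq:P} with constant $i$, the map is an isomorphism onto the corresponding summands of the target.

Suppose that $i$ jumps between $t-1$ and $t$. Fix the 0-cells $z_0,\dots,z_r$ of $Z$ at the elements of $[r]\subset T(i,s)$, and put $x=z_{t-1}$, $y=z_t$. The part of a $(T(i,s),s)$-cell of $\HH Z$ between $x$ and $y$ consists of vertices $c_0\leq\dots\leq c_s$ and a chain of $s+1$ paths in each of
$$
Z(x,c_0),\ Z(c_0,c_1),\ \dots,\ Z(c_s,y).
$$
Concatenation is injective, and it preserves and reflects the order. So these data amount to a chain $\gamma_0\leq\dots\leq\gamma_s$ in $Z(x,y)$ of paths through all the $c_l$. By the definition of $\chi$, they are sent to the simplex $(\gamma_l,c_l)_l$ of $Q$. On this summand the map is therefore the product of $K\to Q$ with the identity of $\prod_{t'\neq t}Z(z_{t'-1},z_{t'})$. Now apply Lemma \ref{lem:anodyne}, (S1) and (S2).
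\end{proof}

\subsection{The cylinder on $X\times\VV W$}

The projections $\PP(X\times\VV W)\to\PP X$ and $\PP(X\times\VV W)\to\PP\VV W\to\VV W$ combine to the map in the next statement. Unlike \eqref{eq:PV}, it need not be an equivalence of bisimplicial spaces.

\begin{proposition}\label{prop:vertical}
For every bisimplicial space $X$ and every $W\in\Seg_2$, the map $\PP(X\times\VV W)\to\PP X\times\VV W$ is a Segal equivalence.
\end{proposition}

\begin{proof}
Regard both sides as functors with values in $\Dbl$. By Proposition \ref{prop:descends} and Cartesian closedness, they preserve colimits in $X$ and in $W$. So we may assume that $X$ is representable and $W$ is a globe. By \eqref{eq:PV}, we are left with $X=\HH[m]$ and $W=D_2$.

For a simplicial set $F$, let $\Sigma F$ be $F\times[1]$ with each of its two ends collapsed to a point. An $(r,s)$-cell of $\VV D_2$ is a map $[s]\to[1]$ together with, if this is not constant, a map $[r]\to[1]$. Hence, on the summand of the $r$th column indexed by $i$, our map is
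$$
J\times\Sigma F\longrightarrow J\times\Sigma F'.
$$
Here $J_s=\Delta(T(i,s),[m])$ and $F_s=\Delta(T(i,s),[1])$, and $F'$ is the discrete set $\Delta([r],[1])$. The map $F\to F'$ is restriction. Its fibre over $\tau$ is $[1]$ if $i$ is non-constant and $\tau=i$, and is $[0]$ otherwise.

The functor $\Sigma$ takes coproducts to unions along the two vertices. So by (S1) it remains to see that $\Sigma[1]\to\Sigma[0]=[1]$ is a Segal equivalence. The simplicial set $\Sigma[1]$ is the union, along their long edge, of two triangles, each having one short edge collapsed. Each triangle is obtained from its other short edge by filling an inner horn. So its projection to $[1]$ is a Segal equivalence, and hence so is the inclusion of its long edge. It follows that the inclusion of the long edge into $\Sigma[1]$ is a Segal equivalence. This inclusion is a section of $\Sigma[1]\to[1]$.
\end{proof}

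\begin{proposition}\label{prop:extends}
The functor $\PP$ induces a colimit preserving endofunctor of $\Dbl$ whose restriction to $\cA$ is $\HH[1]\otimes-$.
\end{proposition}

\begin{proof}
The endofunctor exists by Proposition \ref{prop:descends}. Let $b=\HH Z\times\VV W$. By naturality with respect to the two projections of $b$, the map $\chi_b$ is the composite
$$
\PP(\HH Z\times\VV W)\longrightarrow\PP\HH Z\times\VV W\xrightarrow{\ \chi_{\HH Z}\times 1\ }\HH([1]\otimes Z)\times\VV W.
$$
Both maps are Segal equivalences, by Propositions \ref{prop:vertical} and \ref{prop:horizontal}.
\end{proof}

\section{Coherence}
\label{sec:coherence}

In this section we prove Theorem \ref{thm:A}. All higher associativity constraints will be inherited from Day convolution.

\subsection{The monoidal structure}
\label{sec:Day}

Call $a\in\cA$ \emph{good} if the functors $a\otimes-$ and $-\otimes a$ on $\cA$ are restrictions of colimit preserving endofunctors of $\Dbl$. By Proposition \ref{prop:extends} and the symmetries of Section \ref{sec:A}, both $\HH[1]$ and $\VV[1]$ are good.

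Good objects are closed under $\otimes$, by composition of endofunctors. They are also closed under retracts. Indeed, since $\cA$ is dense, restriction to $\cA$ is fully faithful on colimit preserving functors, and these form an idempotent complete $\infty$-category.

The chain $[p]$ is a retract of $[1]^{\otimes p}$ in $\cG$: include it along a maximal path, and retract by adding the coordinates. So every object of $\cA$ is a retract of a product of copies of $\HH[1]$ and $\VV[1]$. Hence every object is good.

By density, $\Dbl$ is a reflective subcategory of the $\infty$-category of presheaves of spaces on $\cA$. We equip the latter with Day convolution \cite[Section 4.8.1]{HA}. The two internal homs from $a\in\cA$ to $X\in\Dbl$ are the presheaves
$$
\Map(-\otimes a,X)\qquad\text{and}\qquad\Map(a\otimes-,X).
$$
They lie in $\Dbl$, because the extensions of $-\otimes a$ and $a\otimes-$ have right adjoints. The internal homs from an arbitrary presheaf to $X$ are limits of these, so they lie in $\Dbl$ too. Equivalently, the maps inverted by the reflection are stable under convolution on either side.

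By the reflection theorem \cite{Day}, \cite[Propositions 2.2.1.9 and 4.1.7.4]{HA}, there is then a unique monoidal structure on $\Dbl$ making the reflection monoidal. It is biclosed, and it contains $\cA$ as a monoidal subcategory. Conversely, every biclosed structure containing the monoidal category $\cA$ makes the reflection monoidal, by the universal property of Day convolution. So the extension from $\cA$ is unique.

\subsection{Properties (a) and (b)}
\label{sec:properties}

Property (a) holds by \eqref{eq:product}, and so does (b) for $Z,W\in\cG$. The globe $D_2$ is a retract of $[1]\otimes[1]$, so $\cG$ generates $\Seg_2$ under colimits. All three terms in (b) preserve colimits in $Z$ and in $W$, whence (b) holds in general.

For the same reason, $\Seg_2$ is closed under $\otimes$ in $\Dbl$, and so is its transpose. Using (b) and associativity, we conclude that formula \eqref{eq:product} holds for all 2-fold Segal spaces $Z,Z',W,W'$.

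\subsection{Uniqueness}

Let $\odot$ be another biclosed monoidal structure satisfying (a) and (b). For $a=\HH Z\times\VV W$ and $b=\HH Z'\times\VV W'$ in $\cA$, these properties give equivalences
\begin{align*}
a\odot b&\simeq\HH Z\odot\VV W\odot\HH Z'\odot\VV W'\simeq\HH Z\odot\HH Z'\odot\VV W\odot\VV W'\\
&\simeq\HH(Z\otimes Z')\odot\VV(W\otimes W')\simeq a\otimes b.
\end{align*}
So $\odot$ restricts to a monoidal structure on the ordinary category $\cA$.

The composite isomorphism is natural with respect to 2-functors in $Z,Z',W,W'$. It reduces to the unit constraints when $a$ or $b$ is terminal. Hence it is compatible with the inclusions of the slices. By \eqref{eq:slices}, it is then natural with respect to all morphisms of $\cA$. By \eqref{eq:slices} applied to threefold products, it commutes with the associativity constraints. Thus $\odot$ and $\otimes$ agree on $\cA$, and by Section \ref{sec:Day} they agree on $\Dbl$. This completes the proof of Theorem \ref{thm:A}.

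\section{Examples}
\label{sec:examples}

In this section we compare $\otimes$ with known constructions. We write $\ldb B,-\rdb$ for the right adjoint of $-\otimes B$, so that
$$
\ldb B,X\rdb_{r,s}=\Map\bigl((\HH[r]\times\VV[s])\otimes B,X\bigr).
$$
In particular, a horizontal 1-cell of $\ldb B,X\rdb$ is a map of bisimplicial spaces $\PP B\to X$. Formula \eqref{eq:P} is thus an explicit definition of a homotopy coherent lax horizontal transformation.

\subsection{Strict double categories}
\label{sec:strict}

If $X$ is levelwise discrete, then all mapping spaces into $X$ are sets. So both internal homs into $X$ are levelwise discrete. By the reflection theorem, $\otimes$ descends to a biclosed monoidal structure on strict double categories.

For strict $B$ and $X$, we can read off $\ldb B,X\rdb$ by writing $B$ as the colimit of its cells and applying \eqref{eq:product}.

The \underline{0-cells} are the double functors.

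A \underline{horizontal 1-cell} $x:F\to G$ assigns a horizontal 1-cell $x_A$ to each 0-cell $A$, and a 2-cell $x_f$ to each vertical 1-cell $f$. To each horizontal 1-cell $k:A\to C$ it assigns a globular 2-cell $Gk\cdot x_A\to x_C\cdot Fk$, which need not be invertible. The cells of $B$ of bidegrees $(0,2)$ and $(2,0)$, and the degeneracies, impose functoriality. Those of bidegree $(1,1)$ impose naturality.

The \underline{vertical 1-cells} have the transposed description.

A \underline{2-cell} assigns a 2-cell to each 0-cell of $B$. It satisfies one equation for each horizontal and one for each vertical 1-cell.

Up to the direction of one family of constraint cells, these are the data and axioms of \cite[Section 1.2]{Bohm} with invertibility omitted. So the internal hom of \cite{Bohm} is the double subcategory of $\ldb B,X\rdb$ on the transformations whose constraint cells are invertible.

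\subsection{Complete double Segal spaces and $(\infty,2)$-categories}
\label{sec:complete}

A double Segal space is \emph{complete} if all its rows and columns are complete in the sense of \cite{Rezk}. Let $E$ be the groupoid with two uniquely isomorphic objects. The complete objects are those which are local for
\begin{equation}\label{eq:complete}
\HH E\times\VV[k]\to\VV[k]\qquad\text{and}\qquad\HH[m]\times\VV E\to\HH[m].
\end{equation}
Call the maps inverted by this localization \emph{complete equivalences}. As in Section \ref{sec:Dbl}, they include the rowwise and columnwise equivalences for Rezk's localization. They are stable under products by \cite[Theorem 7.2]{Rezk}.

\begin{proposition}
The product $\otimes$ descends to a biclosed monoidal structure on complete double Segal spaces. The complete 2-fold Segal spaces form a monoidal subcategory, on which $\otimes$ is the Gray product of $(\infty,2)$-categories.
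\end{proposition}

\begin{proof}
We must show that complete equivalences are stable under multiplication on either side. The objects $\HH[1]$ and $\VV[1]$ generate $\Dbl$ under $\otimes$ and colimits. So, by the symmetries, it suffices to apply $\PP$ to the maps \eqref{eq:complete}. By \eqref{eq:PV}, only $\PP\HH E\to\HH[1]$ needs to be checked. It factors as
$$
\PP\HH E\longrightarrow\HH([1]\times E)\longrightarrow\HH[1].
$$
By \eqref{eq:P}, the first map is on each column a coproduct of identities and copies of $E\to[0]$. The second is $[1]\times E\to[1]$ on each row. So both are complete equivalences.

The inclusion $\Seg_2\to\Dbl$ has a right adjoint, which takes $X$ to
$$
(r,s)\mapsto X_{r,s}\times_{X_{0,s}^{r+1}}X_{0,0}^{r+1}.
$$
This preserves completeness. Indeed, if $X$ is complete, then the new columns are limits of complete Segal spaces. The new rows are full subobjects of the rows of $X$, because $X_{0,0}\to X_{0,s}$ is a monomorphism. Hence the complete 2-fold Segal spaces are closed under colimits among the complete double Segal spaces. They are generated under colimits by $\cG$, so they are closed under $\otimes$.

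By the main theorem of \cite{CM}, the Gray product is the unique biclosed monoidal structure on $(\infty,2)$-categories which agrees with the strict one on the cubes $[1]^{\otimes k}$. Our structure has this property.
\end{proof}

\subsection{Comparison with the Cartesian product}

Horizontal 1-cells of $A$ and $B$ determine a map $\HH([1]\otimes[1])\to A\otimes B$, and hence a globular 2-cell of $A\otimes B$. We call it their \emph{interchanger}. Vertical 1-cells have interchangers symmetrically. A map $A\otimes B\to X$ is \emph{pseudo} if it sends the former interchangers to vertically invertible 2-cells, and the latter to horizontally invertible ones. In the strict case these are the maps classified by the product of \cite{Bohm}.

\begin{proposition}
For complete $X$, the map $\Map(A\times B,X)\to\Map(A\otimes B,X)$ is an equivalence onto the subspace of pseudo maps.
\end{proposition}

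\begin{proof}
Both $\Map(A\times B,X)$ and the space of pseudo maps are limits of the corresponding spaces for pairs of cells of $A$ and $B$. So we may assume that $A$ and $B$ are representable. The projection then has the form
$$
\HH Z\times\VV W\longrightarrow\HH\bar Z\times\VV W\longrightarrow\HH\bar Z\times\VV\bar W,
$$
where $Z$ and $W$ are Gray products of two chains, and $\bar Z$ and $\bar W$ are the corresponding Cartesian products.

On each column, the first map is a coproduct of projections $R\times C\to C$, where $R$ is a product of non-empty hom posets of $Z$. Since $R$ has a least element, such a projection is the localization at the arrows of $R\times\{c\}$ for all objects $c$ of $C$. The columns of $X$ are complete. So a map $\HH Z\times\VV W\to X$ factors through $\HH\bar Z\times\VV W$ if and only if it inverts the 2-cells of $Z$ at each 0-cell of $W$, and the space of factorizations is then contractible. These 2-cells are composites of whiskered interchangers. The second map is treated in the same way, using rows.
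\end{proof}

Thus, in the complete setting, the pseudotransformations defined as in \cite{Bohm} are exactly the 1-cells of the Cartesian internal hom.

\subsection{The double category of monads}

Let $\mathsf{mnd}$ be the 2-category freely generated by a monad. For a strict double category $X$, apply Section \ref{sec:strict} with $B=\HH\,\mathsf{mnd}$. The 0-cells of $\ldb\HH\,\mathsf{mnd},X\rdb$ are the monads in the horizontal 2-category of $X$. Its 1-cells are the horizontal and vertical monad maps, and its 2-cells are the monad squares. So it is the double category $\mathbb M\mathsf{nd}(X)$ of \cite{FGK}. Here the non-invertible constraint cells are essential.

The same internal hom defines $\mathbb M\mathsf{nd}(X)$ for every double Segal space $X$. By Section \ref{sec:properties}, its iterate is $\ldb\HH(\mathsf{mnd}\otimes\mathsf{mnd}),X\rdb$, where the Gray product is formed in $\Seg_2$.

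\subsection{A product which is lax in one direction}

In the definition of $\cA$, let $W$ range over Cartesian products of chains, and replace $W\otimes W'$ in \eqref{eq:product} by $W\times W'$. Proposition \ref{prop:extends} holds with the same proof. Multiplication by $\VV[1]$ on either side becomes the Cartesian product, which preserves colimits. So Section \ref{sec:Day} gives a second biclosed monoidal structure on $\Dbl$, which is lax only horizontally.

By \eqref{eq:PV}, this structure is compatible with localization at the second family in \eqref{eq:complete} alone. Hence it descends to the category objects in the $\infty$-category of $\infty$-categories.

\section{Obstruction}
\label{sec:obstruction}

In this section we prove Theorem \ref{thm:B}. The idea is that $h\otimes v\otimes h$ can be read both as a square times an arrow and as an arrow times a square. These two readings orient the same 3-cell in opposite ways.

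\subsection{The products $D_2\otimes D_1$ and $D_1\otimes D_2$}

An \emph{$n$-tuple Segal space} is an $n$-simplicial space satisfying the Segal condition in every variable. The complete and the strict ones are defined as for $n=2$. Strict 3-categories embed fully into strict $n$-fold categories, using the first three directions as $\HH$ uses the first two. The 3-categories occurring below have no cycles of cells in any dimension, so they are complete.

Write $e:0\to1$ for the 1-cell of $D_1$, and $\alpha:f\to g$ for the 2-cell of $D_2$. By \cite{Steiner}, Gray products of globes are freely generated by the products of cells. The source and target of a generator are read off from the negative and positive parts of its boundary in the tensor product of chain complexes. We have
\begin{equation}\label{eq:signs}
\begin{aligned}
d(\alpha\otimes e)&=(g\otimes e+\alpha\otimes1)-(f\otimes e+\alpha\otimes0),\\
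d(e\otimes\alpha)&=(e\otimes f+1\otimes\alpha)-(e\otimes g+0\otimes\alpha).
\end{aligned}
\end{equation}
So $\alpha\otimes e$ goes from the side of $f$ to the side of $g$, while $e\otimes\alpha$ goes from the side of $g$ to the side of $f$. This convention is the reverse of the one in Section \ref{sec:A}. Reversing $\otimes$ exchanges the two conventions and preserves the other hypotheses, so it suffices to treat this one.

Let $Y$ be the 3-category obtained from $D_1\otimes D_1$ by replacing its 2-cell with two parallel 2-cells $\gamma_0,\gamma_1$ and a single 3-cell $\gamma_0\to\gamma_1$. There is no 3-cell $\gamma_1\to\gamma_0$ in $Y$. By \eqref{eq:signs}, there is a 3-functor $\pi:D_2\otimes D_1\to Y$ with
$$
\pi(f\otimes e)=\gamma_0,\qquad\pi(g\otimes e)=\gamma_1,
$$
which sends $\alpha\otimes0$ and $\alpha\otimes1$ to identities.

\subsection{The two readings of $h\otimes v\otimes h$}

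Suppose that $\otimes$ is as in Theorem \ref{thm:B}. The globe $D_2$ is the pushout of
$$
h\times v\longleftarrow\{0,1\}\times v\longrightarrow\{0,1\}.
$$
This pushout is computed levelwise, so it is valid in each of the three settings. The quotient map $\kappa:h\times v\to D_2$ restricts to $f$ on $h\times\{0\}$ and to $g$ on $h\times\{1\}$.

By (b), we may regard $\kappa$ as defined on $h\otimes v$ or on $v\otimes h$. Put $M=h\otimes v\otimes h$. By associativity we get maps
$$
D_2\otimes h\xleftarrow{\ \kappa\otimes1\ }M\xrightarrow{\ 1\otimes\kappa\ }h\otimes D_2.
$$
Since $\otimes$ preserves colimits in each variable, $1\otimes\kappa$ is the pushout which collapses $h\otimes v\otimes\{\varepsilon\}$ onto $h\otimes\{\varepsilon\}$ for $\varepsilon=0,1$.

Consider $\varphi=\pi\cdot(\kappa\otimes1):M\to Y$. Since $\pi(\alpha\otimes\varepsilon)$ is an identity, the restriction of $\varphi$ to $h\otimes v\otimes\{\varepsilon\}$ factors through $h\otimes\{\varepsilon\}$. Maps into $Y$ form sets, so
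$$
\varphi=\pi'\cdot(1\otimes\kappa)
$$
for some map $\pi':h\otimes D_2\to Y$. By (a), $\pi'$ is a 3-functor out of $D_1\otimes D_2$.

Restricting $\varphi$ to $h\otimes\{0\}\otimes h$ and to $h\otimes\{1\}\otimes h$ gives
$$
\pi'(e\otimes f)=\gamma_0,\qquad\pi'(e\otimes g)=\gamma_1.
$$
The restriction of $\kappa\otimes1$ to $\{\varepsilon\}\otimes v\otimes h$ factors through $\{\varepsilon\}\otimes h$. So $\pi'$ sends $0\otimes\alpha$ and $1\otimes\alpha$ to identities. By \eqref{eq:signs}, $\pi'(e\otimes\alpha)$ is therefore a 3-cell $\gamma_1\to\gamma_0$ in $Y$. No such cell exists, and this contradiction proves Theorem \ref{thm:B}.

In dimension two, the cell $\alpha\otimes e$ is a homotopy and can be reversed, so no contradiction arises. The bound $3$ in hypothesis (a) cannot be lowered either. Take the tensor product, as presentably monoidal $\infty$-categories, of $(\Dbl,\otimes)$ with $n-2$ copies of the Cartesian $\infty$-category of Segal spaces. After reversal, this is a biclosed monoidal structure on $n$-tuple Segal spaces which satisfies (b), and satisfies (a) for $i+j\leq2$.

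\end{document}
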